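# A SHORT PROOF OF THE INTERPOLATION THEOREM FOR HOLOMORPHIC AUTOMORPHISMS OF $\mathbf C^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzard and Forstnerič proved that finite jets of arbitrary orders can be prescribed for an automorphism of $\mathbf C^n$ along a tame sequence. We give a short proof, including the volume preserving case, from linear algebra and interpolation in one variable. The automorphism is an infinite product whose factors do not affect each other's jets. We also recover the version with approximation on a polynomially convex set.

## 0. Introduction

Throughout the paper $n>1$. We write $z_1,\ldots,z_n$ for the coordinates on $\mathbf C^n$, $e_1,\ldots,e_n$ for the standard basis, and $\mathbf B$ for the open unit ball. The holomorphic automorphisms of $\mathbf C^n$ form the group $\operatorname{Aut}\mathbf C^n$, and those whose Jacobian $JF$ is identically one form the subgroup $\operatorname{Aut}_1\mathbf C^n$. The survey [6] gives the background.

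Our subject is the Mittag-Leffler problem for these groups: to find an automorphism with a given finite jet at every point of a discrete sequence. The sequence must be restricted, since Rosay and Rudin [9] found that even the values cannot always be prescribed. The following notion is theirs.

**Definition.** *A sequence $\{a_j\}$ in $\mathbf C^n$ is tame if some $H\in\operatorname{Aut}\mathbf C^n$ satisfies $H(a_j)=je_1$ for all $j\ge1$. It is very tame if $H$ can be taken in $\operatorname{Aut}_1\mathbf C^n$.*

For such sequences the problem was solved by Buzzard and Forstnerič [3].

**0.1 Theorem.** *Let $\{a_j\}$ and $\{b_j\}$ be tame sequences in $\mathbf C^n$. For each $j$ let $m_j\ge1$, and let $P_j\colon\mathbf C^n\to\mathbf C^n$ be a polynomial map of degree at most $m_j$ with $P_j(0)=0$ and $JP_j(0)\neq0$. Then some $F\in\operatorname{Aut}\mathbf C^n$ satisfies*
$$F(z)=b_j+P_j(z-a_j)+O(|z-a_j|^{m_j+1}),\qquad z\to a_j,\quad j=1,2,\ldots\tag{0.1}$$
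*If both sequences are very tame and $JP_j(z)=1+O(|z|^{m_j})$ for all $j$, then $F$ can be taken in $\operatorname{Aut}_1\mathbf C^n$.*

The proof in [3] depends on two results of Forstnerič [4]: jet interpolation at finitely many points with approximation on a polynomially convex set, and a theorem on the domain and range of an infinite composition. It builds an exhaustion by convex sets, corrects at each step the displacement and the jet produced by the earlier factors, and applies Rouché's theorem to show that the limit is entire. Ugolini's proof of a parametric version [10] keeps the later points fixed, but it still needs the correction of jets, the exhaustion and a convergence theorem.

Our proof needs none of these. The only result it quotes is the classical interpolation theorem for entire functions of one variable. The method also gives the supplement on approximation from [3].

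**0.2 Theorem.** *In the setting of theorem 0.1, let $\Phi\in\operatorname{Aut}\mathbf C^n$, and let $K$ be a compact polynomially convex set such that $K$ contains no $a_j$ and $\Phi(K)$ contains no $b_j$. Given $\epsilon>0$, we can choose $F$ so that $|F-\Phi|<\epsilon$ on $K$. Under the volume preserving hypotheses of theorem 0.1, $F$ can be taken in $\operatorname{Aut}_1\mathbf C^n$ if $\Phi$ belongs to that group.*

Section 1 contains the facts about shears that we need. They are known in substance, and we prove them in full. The decomposition of vector fields and jets into shears goes back to Andersén [1] and Andersén and Lempert [2]. Moving a sequence by shears is a device of Rosay and Rudin [9], used with jets in [3].

In section 2 we prove theorem 0.1. As in [3], we first place the jets at a sparse sequence on a line and then move the points, and as in [4] we localize a shear by changing its function of one variable. The new ingredient is lemma 2.1. Put $e=e_1+\cdots+e_n$. For a single jet $P$ we find automorphisms $g_t$, tending to the identity as $t\to\infty$, such that $g_t$ has the jet $P$ at $te$ and agrees with the identity *to order $s$* at every other integer point $se$. These properties survive composition, so it is enough to check them for one shear. Since the order grows with the point, automorphisms chosen in this way for different jets do not interfere when the points are far out. Their product therefore has all the required jets without any correction.

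Section 3 proves theorem 0.2 and is not needed for theorem 0.1.

## 1. Shears and their jets

We treat both parts of theorem 0.1 together. Let $\mathcal G=\operatorname{Aut}\mathbf C^n$ in the general case and $\mathcal G=\operatorname{Aut}_1\mathbf C^n$ in the volume preserving case. We write $F_t\to F$ in $\mathcal G$ if both $F_t\to F$ and $F_t^{-1}\to F^{-1}$ uniformly on compact sets. Composition is continuous for this convergence.

A map $F$ has the *$m$-jet* $P$ at $a$ if $F(a+z)=F(a)+P(z)+O(|z|^{m+1})$. The jet $P(z)=z$ is *trivial*. An $m$-jet $P$ is *admissible* if $JP(0)\ne0$ in the general case, and if $JP(z)=1+O(|z|^m)$ in the volume preserving case. By the chain rule the admissible $m$-jets form a group, which contains all $m$-jets of elements of $\mathcal G$.

**1.1 Lemma.** *Let $\zeta_j\in\mathbf C$ be distinct points tending to infinity, $u_j$ entire functions, and $k_j\ge0$ integers. There is an entire function $f$ with $f(\zeta)=u_j(\zeta)+O(|\zeta-\zeta_j|^{k_j+1})$ for every $j$. If $u_j=0$ whenever $|\zeta_j|\le r$, then $f$ can be taken arbitrarily small on the disk $|\zeta|\le r$.*

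*Proof.* The first assertion is the classical interpolation theorem [8, cor. 1.5.4]. For the second, let $h$ be entire with zeros exactly at the $\zeta_j$, of multiplicities $k_j+1$. Then $f/h$ is holomorphic near the closed disk. Replace $f$ by $f-hq$, where $q$ is a Taylor polynomial of $f/h$ at $0$ of high degree. ♠

A *shear* is a map $z\mapsto z+f(\alpha(z))$, where $\alpha$ is a linear form and $f\colon\mathbf C\to\ker\alpha$ is entire. It lies in $\operatorname{Aut}_1\mathbf C^n$, and its inverse is obtained by changing the sign of $f$. We say that $\alpha$ *separates* a sequence $\{x_j\}$ if the numbers $\alpha(x_j)$ are distinct and tend to infinity.

**1.2 Lemma.** *Let $\alpha$ and $\beta$ be linearly independent forms which separate $\{x_j\}$ and $\{y_j\}$ respectively. Given integers $m_j\ge1$, there is a composition of two shears which maps each $x_j$ to $y_j$ and has trivial $m_j$-jet at $x_j$.*

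*Proof.* Write $y_j-x_j=u_j+v_j$ with $u_j\in\ker\alpha$ and $v_j\in\ker\beta$. By lemma 1.1 there are entire maps $f\colon\mathbf C\to\ker\alpha$ and $g\colon\mathbf C\to\ker\beta$ which agree to order $m_j$ with the constant $u_j$ at $\alpha(x_j)$ and with the constant $v_j$ at $\beta(y_j)$, respectively. Since $\beta(x_j+u_j)=\beta(y_j)$, the map $z+f(\alpha(z))$ followed by $z+g(\beta(z))$ is as required. ♠

From now on $\lambda$ denotes a linear form with $\lambda(e)=1$, where $e=(1,\ldots,1)$. The powers $\lambda^k$ span the homogeneous polynomials of degree $k$. Indeed, in suitable linear coordinates they are the polynomials $(w_1+c_2w_2+\cdots+c_nw_n)^k$, and differentiation in $c$ at $c=0$ produces every monomial.

**1.3 Lemma.** *A homogeneous polynomial vector field $V$ of degree $k\ge0$ with $\operatorname{div}V=0$ is a finite sum of fields $\lambda(z)^kv$ with $\lambda(v)=0$.*

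*Proof.* Put $h_{il}=z_lV_i-z_iV_l$. Euler's identity gives $\sum_l\partial_lh_{il}=(n+k-1)V_i$, so
$$(n+k-1)V=\sum_{i<l}\big((\partial_lh_{il})e_i-(\partial_ih_{il})e_l\big).$$
Write each $h_{il}$ as a linear combination of powers $\lambda^{k+1}$. Such a power contributes a multiple of $\lambda^kv$ with $v=\lambda(e_l)e_i-\lambda(e_i)e_l$, and $\lambda(v)=0$. ♠

Fix the form $\mu(z)=z_1-z_2$, so that $\mu(e)=0$. For an entire function $f$, a form $\lambda$, and a vector $v\in\ker\lambda$, set
$$S_f(z)=z+f(\lambda(z))\,v,\qquad T_f(z)=z+\big(\exp f(\lambda(z))-1\big)\mu(z)\,v,$$
where for $T_f$ we require $\mu(v)=1$. Every $\lambda$ admits such a $v$, because $\lambda$ and $\mu$ are independent. The inverses of these maps are $S_{-f}$ and $T_{-f}$, and their Jacobians are $1$ and $\exp f(\lambda(z))$. We call both kinds *basic* in the general case, and only the maps $S_f$ in the volume preserving case.

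**1.4 Lemma.** *Every admissible $m$-jet $P$ is the $m$-jet at $0$ of a finite composition of basic maps fixing $0$.*

*Proof.* It suffices to make $P$ trivial by composing it with such maps. The elementary maps $z+cz_ie_l$ ($i\neq l$) are basic and generate $SL_n(\mathbf C)$. For constant $f$ the map $T_f$ is linear with determinant $\exp f$. So in both cases we can make the linear part of $P$ the identity.

Suppose now that $P(z)=z+V(z)+O(|z|^{k+1})$, with $V$ homogeneous of degree $k$ and $2\le k\le m$. When maps of this form are composed, their terms of degree $k$ add. For $f(\zeta)=c\zeta^{k-1}$ the map $T_f$ adds the field $c\lambda^{k-1}\mu v$, whose divergence is $c\lambda^{k-1}$. As the powers $\lambda^{k-1}$ span, we can arrange that $\operatorname{div}V=0$. In the volume preserving case this holds already, since $JP=1+\operatorname{div}V+O(|z|^k)$. For $f(\zeta)=\zeta^k$ the map $S_f$ adds $\lambda^kv$, so by lemma 1.3 we can remove $V$. Do this for $k=2,\ldots,m$. ♠

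## 2. Proof of the main theorem

We first consider a single jet.

**2.1 Lemma.** *For every admissible $m$-jet $P$ there are $g_1,g_2,\ldots\in\mathcal G$ such that*

(i) *$g_t$ fixes $te$ and has the $m$-jet $P$ there;*

(ii) *$g_t$ fixes $se$ and has trivial $s$-jet there, for every positive integer $s\neq t$;*

(iii) *$g_t\to\mathrm{id}$ in $\mathcal G$ as $t\to\infty$.*

*Proof.* If $g_t$ and $g_t'$ serve for $P$ and $P'$, then $g_t\circ g_t'$ serves for $P\circ P'$. By lemma 1.4 we may therefore assume that $P$ is the jet of one basic map $S_f$ or $T_f$ fixing $0$. Lemma 1.1 gives entire functions $f_t$ with $|f_t|<1/t$ on the disk $|\zeta|\le t/2$ and
$$f_t(t+\zeta)=f(\zeta)+O(|\zeta|^{m+1}),\qquad f_t(s+\zeta)=O(|\zeta|^{s+1})\quad(s\ge1,\ s\ne t).$$
Let $g_t$ be $S_{f_t}$ or $T_{f_t}$ accordingly, with the same $\lambda$ and $v$. Properties (i) and (ii) follow from the identities $\lambda(se+z)=s+\lambda(z)$ and $\mu(se+z)=\mu(z)$. Property (iii) holds because $\pm f_t\to0$ uniformly on compact sets. ♠

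**2.2 Proposition.** *Given admissible $m_j$-jets $P_j$, there are integers $0<t_1<t_2<\cdots$ and a map $G\in\mathcal G$ which fixes each $t_je$ and has the $m_j$-jet $P_j$ there.*

*Proof.* Let $g_{j,t}$ be the automorphisms given by lemma 2.1 for $P_j$. Start with $G_0=\mathrm{id}$ and $t_0=0$. By (iii), $G_{j-1}\circ g_{j,t}\to G_{j-1}$ in $\mathcal G$ as $t\to\infty$. Hence we can choose $t_j>\max(t_{j-1},m_j)$ so that $G_j=G_{j-1}\circ g_{j,t_j}$ satisfies
$$|G_j-G_{j-1}|+|G_j^{-1}-G_{j-1}^{-1}|<2^{-j}\quad\text{on } j\overline{\mathbf B}.\tag{2.1}$$
Then $G_j$ and $G_j^{-1}$ converge uniformly on compact sets. Passing to the limit in $G_j\circ G_j^{-1}=G_j^{-1}\circ G_j=\mathrm{id}$ shows that the two limits are inverse to each other. Thus $G=\lim G_j$ belongs to $\mathcal G$.

Every factor fixes $t_je$. The $j$-th factor has the $m_j$-jet $P_j$ there, and by (ii) all the others have trivial $m_j$-jet there, since $t_j>m_j$. So $G_k$ has the $m_j$-jet $P_j$ at $t_je$ for all $k\ge j$, and so does $G$. ♠

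*Proof of theorem 0.1.* Take $H_1,H_2\in\mathcal G$ with $H_1(a_j)=H_2(b_j)=je_1$. Replacing $F$ by $H_2\circ F\circ H_1^{-1}$ changes the prescribed jets into other admissible jets, so we may assume that $a_j=b_j=je_1$. Let $t_j$ and $G$ be given by proposition 2.2. The forms $z_1$ and $z_2$ separate $\{je_1\}$ and $\{t_je\}$ respectively. By lemma 1.2 some $A\in\operatorname{Aut}_1\mathbf C^n$ maps each $je_1$ to $t_je$ with trivial $m_j$-jet. Then $F=A^{-1}\circ G\circ A$ lies in $\mathcal G$ and satisfies (0.1). ♠

## 3. Approximation on a polynomially convex set

Approximation on a ball comes from the same construction.

**3.1 Lemma.** *Suppose that each of the sequences $\{a_j\}$, $\{b_j\}$ is separated by a form of norm one whose values on that sequence have modulus greater than $r$. Given admissible $m_j$-jets $P_j$, there is an $F\in\mathcal G$ which satisfies (0.1) and is arbitrarily close to the identity on $r\overline{\mathbf B}$.*

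*Proof.* Choose $r'>r$ smaller than all these moduli, and let $0<5\delta<r'-r$. In proposition 2.2 take $t_1>r'$, and replace (2.1) by the bound $\delta2^{-j}$ on $(r'+j)\overline{\mathbf B}$. Then $|G-\mathrm{id}|<\delta$ on $r'\overline{\mathbf B}$.

Both $z_1$ and $z_2$ separate $\{t_je\}$, and each of the given forms is independent of at least one of them. Lemma 1.2 therefore gives maps $A_1,A_2$ with trivial $m_j$-jets taking $a_j$ to $t_je$ and $t_je$ to $b_j$. All interpolation points in that lemma lie outside the disk $|\zeta|\le r'$, so by lemma 1.1 the four shears can be taken within $\delta$ of the identity on $r'\overline{\mathbf B}$. Then $F=A_2\circ G\circ A_1$ satisfies (0.1) and is within $5\delta$ of the identity on $r\overline{\mathbf B}$. ♠

It remains to bring a tame sequence into this position while hardly moving $K$. The next lemma is a special case of a result in [4]. Its proof below approximates a flow by shears, as in [2] and [7].

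**3.2 Lemma.** *Let $K$ be compact and polynomially convex, let $p_1,\ldots,p_N$ be distinct points outside $K$, and let $M>0$. There is a $U\in\operatorname{Aut}_1\mathbf C^n$, arbitrarily close to the identity on $K$, with $|U(p_j)|>M$ for all $j$.*

*Proof.* Take polynomials $q_j$ with $q_j(p_j)=1$ and $|q_j|<1$ on $K$, and polynomials $\ell_j$ with $\ell_j(p_i)=\delta_{ij}$. For large $\nu$, the polynomial $q=\sum_j(j+1)\ell_jq_j^\nu$ satisfies $|q|<1$ on $K$, and its values $c_j=q(p_j)$ are distinct and of modulus greater than one. Adding a small multiple of $z_1$ preserves these properties and ensures that $\partial_1q(p_j)\ne0$. The field $W=(\partial_2q)e_1-(\partial_1q)e_2$ has divergence zero, annihilates $q$, and is nonzero at each $p_j$.

Let $\gamma_j$ be the holomorphic solution of $\gamma'=W(\gamma)$ with $\gamma_j(0)=p_j$. It is unbounded on the disk of convergence of its Taylor series. Otherwise the local existence theorem would force that disk to be $\mathbf C$, and $\gamma_j$ would be constant by Liouville's theorem. Choose $\tau_j$ in the disk with $|\gamma_j(\tau_j)|>M$.

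Let $\varphi$ be $\zeta^\nu$ times the Lagrange polynomial with values $\tau_jc_j^{-\nu}$ at the $c_j$. Then $\varphi(c_j)=\tau_j$, and $\varphi\to0$ uniformly on the unit disk as $\nu\to\infty$. The polynomial field $V=\varphi(q)W$ has divergence zero, and for large $\nu$ it is as small as we wish on a fixed neighborhood of $K$. Since $q$ is constant along $\gamma_j$, the path $s\mapsto\gamma_j(s\tau_j)$, $0\le s\le1$, is a trajectory of $V$. So the time-one map of $V$ is close to the identity on $K$ and takes $p_j$ to $\gamma_j(\tau_j)$.

By lemma 1.3, $V$ is a finite sum of fields whose flows $\theta^1_s,\ldots,\theta^l_s$ consist of shears. The Lie–Trotter formula [5, sect. 4.8] states that $(\theta^1_{1/k}\circ\cdots\circ\theta^l_{1/k})^k$ converges to the time-one map of $V$, uniformly on any compact set whose trajectories exist for $0\le s\le1$. Let $U$ be this composition for a large $k$. ♠

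The next argument is adapted from lemma 3.1 of [3].

**3.3 Lemma.** *Let $K$ be compact and polynomially convex, and let $r>0$. Let $\{a_j\}$ be a sequence outside $K$ with $H(a_j)=je_1$ for some $H\in\mathcal G$. Then there are an $A\in\mathcal G$, arbitrarily close to the identity on $K$, and a form $\alpha$ of norm one which separates $\{A(a_j)\}$ and satisfies $|\alpha(A(a_j))|>r$ for all $j$.*

*Proof.* Choose an integer $N\ge1$ with $|z_1|\le N$ on $H(K)$. The function $\max_{|\alpha|=1}\min_j|\alpha(x_j)|$ is continuous and positive on $N$-tuples of unit vectors $x_j$, so it has a lower bound $c>0$. By lemma 3.2 there is a $U\in\operatorname{Aut}_1\mathbf C^n$, close to the identity on $K$, with $|U(a_j)|>r/c$ for $j\le N$.

The forms $\alpha$ of norm one with $|\alpha(U(a_j))|>r$ for all $j\le N$ thus make up a nonempty open subset of the sphere. By avoiding countably many hyperplanes, we find one which takes distinct values at these $N$ points and is nonconstant on each of the entire curves
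$$w_j(\zeta)=U\circ H^{-1}(je_1+\zeta e_2),\qquad j>N.$$
By Liouville's theorem we can choose $\zeta_j$ so that the numbers $|\alpha(w_j(\zeta_j))|$ exceed all $|\alpha(U(a_i))|$, $i\le N$, and increase strictly to infinity.

Lemma 1.1 gives an entire function $f$, arbitrarily small on $|\zeta|\le N$, with $f(j)=0$ for $j\le N$ and $f(j)=\zeta_j$ for $j>N$. Put $\sigma(z)=z+f(z_1)e_2$ and $A=U\circ H^{-1}\circ\sigma\circ H$. Then $A$ is close to $U$ on $K$, and it sends $a_j$ to $U(a_j)$ for $j\le N$ and to $w_j(\zeta_j)$ for $j>N$. ♠

*Proof of theorem 0.2.* Replacing $F$ by $\Phi^{-1}\circ F$ and changing the $b_j$ and $P_j$ accordingly, we may assume that $\Phi=\mathrm{id}$. Choose a compact polynomially convex neighborhood $L$ of $K$ which misses both sequences, and a ball $r\mathbf B\supset L$. Let $\delta>0$ satisfy $3\delta<\min\big(\epsilon,\operatorname{dist}(K,\mathbf C^n\setminus L)\big)$.

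Lemma 3.3 gives $A_1,A_2\in\mathcal G$, within $\delta$ of the identity on $L$, such that lemma 3.1 applies to $\{A_1(a_j)\}$ and $\{A_2(b_j)\}$. We obtain $F_0\in\mathcal G$, within $\delta$ of the identity on $r\overline{\mathbf B}$, with jets chosen so that $F=A_2^{-1}\circ F_0\circ A_1$ satisfies (0.1).

For $z\in K$ the point $w=F_0(A_1(z))$ is within $2\delta$ of $z$. Hence $x\mapsto x-A_2(x)+w$ maps the closed ball of radius $3\delta$ about $z$ into itself. By Brouwer's theorem it has a fixed point there, which must be $A_2^{-1}(w)=F(z)$. Thus $|F(z)-z|\le3\delta<\epsilon$. ♠
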